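\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{One Truthful Deviation Suffices:\\ A Short Proof of Equilibrium Fairness for Picking Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Amanatidis, Aziz, Birmpas, Fusco, Leonardi, and Reiffenh\"auser (2026): for additive valuations, all pure Nash equilibria of recursively balanced picking sequences are $1/2$-EF1 and PROP1. The original proof designs a separate deviation for each guarantee, and analyzes one through a potential function and the other through an inductive invariant. We obtain both guarantees, with the same quantitative bounds, from a single count of the goods that an agent receives when she deviates to the truth. In particular, they hold at every profile where no agent gains by switching to her truthful report.
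\end{abstract}

\section{Introduction}

Picking sequences divide indivisible goods by letting the agents choose one good at a time. Round-Robin is the best-known example, and recursively balanced sequences generalize it by allowing a new order of the agents in each round. With additive valuations and truthful agents, all of them are envy-free up to one good (EF1).

For strategic agents the picture is different. \citet{AABFLR26} recently exhibited a pure Nash equilibrium of Round-Robin that violates EF1. Their main theorem is that every pure Nash equilibrium of a recursively balanced sequence is nevertheless $1/2$-EF1 and proportional up to one good (PROP1). Its proof has two independent parts. For $1/2$-EF1, an agent targets the bundle she envies, and a weighted potential function tracks the consequences. For PROP1, she moves her best goods to the top of her ranking in the order she acquired them, and a separate induction shows that she keeps all of them.

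Both parts have precedents for Round-Robin. \citet{ABLLR25} prove $1/2$-EF1, even for subadditive cancelable valuations, using a bound on the number of goods in which two executions differ. Our Lemma~\ref{lem:difference} is their bound (Lemma~4.6 in the arXiv version), stated for arbitrary sequences and reports. \citet[Theorem~19]{GHT26} use truthful play to prove PROP1 for the subgame perfect equilibria of online Round-Robin. Their argument relies on the fixed order: once the picks preceding an agent's first turn are discarded, she leads every round. Finally, \citet{XL20} and \citet{FG19} show that, in any picking sequence, a truthful report earns at least half the value of a best response. We do not assume any of these results.

\subsection{Our contribution}

We reprove the main theorem of~\citep{AABFLR26} at full strength (Theorem~\ref{thm:main}) with one deviation, one short lemma, and one count. The deviation is the truthful report. The lemma holds because every turn of a nondeviating agent enlarges the set of goods that are gone in both executions. The count is done for each value threshold separately, a standard device that makes weights unnecessary.

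The main new point is that PROP1 needs no argument of its own. The truthful deviation is set aside in~\citep{AABFLR26} because it can cost an agent some of her best goods. However, the inequality that bounds her envy towards another bundle can also be applied to \emph{her own} bundle. It then says that she keeps at least half of these goods, and proportionality asks only for a $1/n$ fraction. Thus the second deviation and its lemma disappear. Both would still be needed if one merely replaced the potential function of~\citep{AABFLR26} by the counting of~\citep{ABLLR25}.

\section{Setting}

Let $N=\{1,\dots,n\}$ be the agents and $M$ a set of $m$ goods. Agent~$i$ has values $v_i(g)\ge0$, and $v_i(X)=\sum_{g\in X}v_i(g)$ for $X\subseteq M$. We write
\[
h_i(X)=\max_{g\in X}v_i(g),\qquad h_i(\emptyset)=0.
\]
An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions $M$ among the agents.

\begin{definition}[$\alpha$-EF1]
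An allocation is \emph{$\alpha$-EF1} if, for all agents $i$ and $j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\alpha\,v_i(A_j\setminus\{g\})$. EF1 is the case $\alpha=1$.
\end{definition}

\begin{definition}[PROP1]
An allocation is \emph{PROP1} if each agent $i$ reaches value $v_i(M)/n$ after adding at most one good to her bundle, that is, if $v_i(A_i)+h_i(M\setminus A_i)\ge v_i(M)/n$.
\end{definition}

\paragraph{Sequential mechanisms.}
A \emph{picking sequence} assigns each of the turns $1,\dots,m$ to an agent, independently of the reports. Every agent submits a strict ranking of $M$ in advance and, at each of her turns, receives the first available good in it. This covers bid vectors with lexicographic tie-breaking, since only the induced rankings matter. The \emph{truthful} report of agent~$i$ lists the goods by nonincreasing $v_i$; our proof works however its ties are resolved.

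Let $c_j(t)$ be the number of turns of agent~$j$ among the first $t$ turns. A sequence is \emph{recursively balanced} if it is a concatenation of permutations of $N$, the last of which may be cut short. The only consequence we use is that
\begin{equation}\label{eq:balance}
c_j(t)\le c_i(t)+1\qquad\text{for all } i,j\in N \text{ and } 0\le t\le m.
\end{equation}

\begin{definition}[Pure Nash equilibrium]
A profile of reports is a \emph{pure Nash equilibrium} if each agent's report maximizes the true value of her bundle, given the reports of the others.
\end{definition}

\section{Equilibrium guarantees from the truthful deviation}

\begin{theorem}[{\citep[Theorem~1]{AABFLR26}}]\label{thm:main}
Let the valuations be nonnegative and additive, and let the picking sequence be recursively balanced. The allocation at any pure Nash equilibrium is $1/2$-EF1 and PROP1 for the true valuations.
\end{theorem}

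We derive the theorem from a statement about arbitrary profiles, in which equilibrium plays no role.

\begin{proposition}\label{prop:truth}
Fix a recursively balanced sequence with $n\ge2$ agents. Let $A$ be the allocation induced by any report profile, and let $D_i$ be the bundle that agent~$i$ receives if she alone switches to her truthful report. Then
\begin{align}
v_i(A_j)&\le 2\,v_i(D_i)+h_i(A_j)\qquad\text{for every } j\ne i,\label{eq:envy}\\
v_i(M)&\le n\,v_i(D_i)+(n-1)\,h_i(M\setminus A_i).\label{eq:share}
\end{align}
\end{proposition}

A deviation can change the later picks of every agent. The following lemma says that the \emph{sets} of allocated goods still drift apart by at most one good per turn of the deviator.

\begin{lemma}\label{lem:difference}
Consider two executions of a picking sequence whose reports differ only for agent~$i$. Let $S_t$ and $S'_t$ be the sets of goods that they allocate in the first $t$ turns. Then $|S'_t\setminus S_t|\le c_i(t)$ for $0\le t\le m$.
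\end{lemma}

\begin{proof}
The set $C_s=S_s\cap S'_s$ never shrinks as $s$ increases. Suppose that turn $s$ belongs to an agent $j\ne i$, and let $g$ be her highest-ranked good outside $C_{s-1}$. Everything she ranks above $g$ is gone in both executions, so in each of them either $g$ is already gone or she takes it now. Hence $g\in C_s\setminus C_{s-1}$. It follows that $|C_t|\ge t-c_i(t)$, while $|S'_t|=t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:truth}]
Let $S_t$ refer to the original execution and $S'_t$ to the deviating one. Fix a threshold $\lambda>0$, and set
\[
L_\lambda=\{g\in M: v_i(g)\ge\lambda\},\qquad k=|D_i\cap L_\lambda|.
\]
Let $t\ge0$ be least such that $L_\lambda\subseteq S'_t$. When truthful, agent~$i$ picks from $L_\lambda$ at all her turns up to and including turn $t$, and at none afterwards. So $c_i(t)=k$, and $c_j(t)\le k+1$ for $j\neq i$ by~\eqref{eq:balance}. Every good of $L_\lambda$ lies in $S_t$ or in $S'_t\setminus S_t$. Therefore, for every $j\in N$, \emph{including $j=i$}, Lemma~\ref{lem:difference} gives
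\begin{equation}\label{eq:count}
|A_j\cap L_\lambda|\le|A_j\cap S_t|+|S'_t\setminus S_t|\le c_j(t)+k.
\end{equation}

For $j\ne i$, the right-hand side is at most $2k+1$, and the left-hand side is zero if $\lambda>h_i(A_j)$. Thus
\begin{equation}\label{eq:envycount}
|A_j\cap L_\lambda|\le 2\,|D_i\cap L_\lambda|+\mathbf{1}[\lambda\le h_i(A_j)].
\end{equation}

Next, we always have $|L_\lambda|\le t=\sum_{j\in N}c_j(t)\le nk+n-1$. If $\lambda>h_i(M\setminus A_i)$, then $L_\lambda\subseteq A_i$, and \eqref{eq:count} with $j=i$ improves this to $|L_\lambda|\le 2k\le nk$. Thus
\begin{equation}\label{eq:sharecount}
|L_\lambda|\le n\,|D_i\cap L_\lambda|+(n-1)\,\mathbf{1}[\lambda\le h_i(M\setminus A_i)].
\end{equation}

Since $v_i(X)=\int_0^\infty|X\cap L_\lambda|\,d\lambda$ for every $X\subseteq M$, integrating \eqref{eq:envycount} and \eqref{eq:sharecount} over $\lambda>0$ yields \eqref{eq:envy} and \eqref{eq:share}.
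\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial, as is the comparison of an agent with herself. For $n\ge2$, equilibrium gives $v_i(D_i)\le v_i(A_i)$, so Proposition~\ref{prop:truth} implies, for all $i$ and all $j\ne i$,
\begin{equation}\label{eq:final}
v_i(A_i)\ge\frac{v_i(A_j)-h_i(A_j)}{2}
\qquad\text{and}\qquad
v_i(A_i)+\frac{n-1}{n}\,h_i(M\setminus A_i)\ge\frac{v_i(M)}{n}.
\end{equation}
The first inequality is $1/2$-EF1, with the good of $A_j$ most valuable to agent~$i$ removed. The second implies PROP1.
\end{proof}

The inequalities in~\eqref{eq:final} are exactly the quantitative bounds of~\citep[Propositions~2 and~3]{AABFLR26}. There they are proved for an agent who best responds; here it is enough that she does not gain by telling the truth. For $n=2$ we have $M\setminus A_i=A_j$, and the second inequality becomes $v_i(A_i)\ge v_i(A_j)-h_i(A_j)$. This recovers exact EF1 for two agents~\citep[Corollary~1]{AABFLR26}.

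\paragraph{Approximate equilibria.}
Suppose only that $v_i(A_i)\ge\beta\,v_i(D_i)$ for some $\beta\in(0,1]$ and all $i$, as happens in a $\beta$-approximate equilibrium. Multiplying \eqref{eq:envy} and \eqref{eq:share} by $\beta$ shows that $A$ is $\beta/2$-EF1 and that
\[
v_i(A_i)+\beta\,\frac{n-1}{n}\,h_i(M\setminus A_i)\ge\beta\,\frac{v_i(M)}{n},
\]
again matching~\citep{AABFLR26}.

\paragraph{The gain from manipulation.}
The case $j=i$ of~\eqref{eq:count} does not use recursive balance, and it integrates to $v_i(A_i)\le2\,v_i(D_i)$. It is therefore a threshold-by-threshold form of the factor-two bound of~\citep{XL20,FG19}.

\section{Discussion and open problems}

The best EF1 factor valid at all pure Nash equilibria lies between $1/2$ and $2/3$~\citep{AABFLR26}, and we do not narrow this gap. Under the weaker hypothesis used in our proof, however, $1/2$ is optimal. Take Round-Robin with three agents and goods $a,b,c,p,q,x,y$, with ties broken alphabetically. Agents~1 and~3 have value $1$ for all goods, so their reports do not affect their utilities. Agent~2 has value $1$ for $a,b,c,x$ and $0$ for the rest. The reports of agents 1, 2, and 3 begin with
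\[
a\succ b\succ c,\qquad x\succ y,\qquad x\succ p\succ q,
\]
respectively. Then $A_1=\{a,b,c\}$ and $A_2=\{x,y\}$. Agent~2 has value $1$ for her bundle and value $2$ for $A_1$ with any one good removed. If she switches to the truth, the first four picks are $a,b,x,c$, and her value is again $1$.

This profile is not an equilibrium, since agent~2 gains from a report beginning with $x\succ c$. It shows that a factor above $1/2$ would have to use deviations other than the truthful one. Whether such deviations give a better guarantee remains open.

\end{document}
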